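\documentclass[onecolumn,11pt,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rp}{\mathbb{R}_+^{|V|}}

\begin{document}

\title{A Short Proof of the Performance Guarantee under Longest-Queue-First Schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Longest-Queue-First (LQF) algorithm is an inexpensive way to schedule interfering wireless links, but its stability depends on the randomness of the traffic as well as on the rates. Li, Boyaci and Xia showed that LQF is stable in three nested rate regions, $\Omega^o \subseteq \Delta_C \subseteq \Delta_R$, the last one for arrivals with non-zero variances. Their proofs adapt an argument of Dimakis and Walrand, which combines fluid limits, a diffusion-scale queue separation estimate and a large deviation bound. We give one short, self-contained proof of all three guarantees that uses none of these tools. If the network is unstable, the gaps between the longest queue and the other queues have a stationary limit, in which some gaps may be infinite. Both the rate condition and the rank condition can be read off the one-step equation for the finite gaps. The proof needs only finite means, and it also covers arrivals that are correlated across the links.
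\end{abstract}

\begin{IEEEkeywords}
Wireless Scheduling, Longest Queue First Policy, Stability, Rank Condition, Occupation Measure
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

In a wireless network with interference, the links that transmit in a time slot must form an independent set of the interference graph. Tassiulas and Ephremides \cite{TE92} proved that choosing an independent set of maximum total queue size stabilizes the interior of the capacity region $\Lambda$. Such a set is NP-hard to find. The \emph{Longest Queue First} (LQF) policy builds the set greedily instead, and the question is how much of $\Lambda$ it retains.

Dimakis and Walrand \cite{DW06} proved that nothing is lost when the graph satisfies the local pooling condition. They also discovered that, for random arrivals, local pooling need not be checked on node sets whose schedule matrix has a small rank. For general graphs, Joo, Lin and Shroff \cite{JLS09} obtained a scaled copy of $\Lambda$ as a stability region, and Li, Boyaci and Xia \cite{LBC11} refined it by scaling each link separately. Other stability conditions and variants of the model are studied in \cite{LN10, MHS14, PW12}.

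This paper concerns the main result of Li, Boyaci and Xia in \cite{LBX11}, which goes beyond scaled copies of $\Lambda$. They defined three regions, $\Omega^o \subseteq \Delta_C \subseteq \Delta_R$, which are not convex in general. They showed that LQF is stable in $\Omega^o$ and $\Delta_C$ for independent i.i.d.\ arrival processes. They showed that it is stable in $\Delta_R$ if the arrivals also have finite non-zero variances and satisfy a large deviation bound. The proofs are given as sketches of how to modify \cite{DW06}. For $\Omega^o$ and $\Delta_C$, one constructs the fluid limits, analyzes them at regular times and applies the criterion of Dai \cite{Dai95}. For $\Delta_R$, one also needs the queue separation lemmas of \cite{DW06}, which control fluctuations that are invisible at the fluid scale. We know of no simpler proof in the literature.

Our contribution is a single short argument for all three guarantees (Theorems \ref{thm:omega}, \ref{thm:deltac} and \ref{thm:deltar}). It involves no fluid limit and no estimate of how fast queues separate. It also gives more: the large deviation bound and the finiteness of the variances are not needed, and the underlying criterion (Theorem \ref{thm:main}) allows any joint distribution of the arrivals within a slot. In addition, we give a few-line proof of the theorem in \cite{LBX11} that $\Delta_C$ and $\Delta_R$ have the same closure.

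The idea is as follows. We record how far each queue lies below the longest one, without any rescaling, and allow these gaps to be infinite. The gaps then live in a compact space, so their time averages have a stationary limit. Let $S$ be the set of queues whose gaps are finite in the limit. LQF serves $S$ with priority. Since the gaps are stationary, all the queues in $S$ have the same mean increment, and this is the rate condition behind $\Delta_C$. If $S$ had a low rank, some linear combination of its gaps would be a non-trivial random walk. Such a walk has no stationary distribution, and this is the rank condition behind $\Delta_R$.

Several ingredients are borrowed. The longest queue as a Lyapunov function, and the use of a linear combination of queues that no schedule can affect, come from \cite{DW06}. The regions and the extended schedule matrix come from \cite{LBX11}. Passing to a limit of time averages is the classical Krylov--Bogolyubov construction. Deducing a drift from the stationary distributions on a boundary is the principle behind the induced chains of Malyshev and Menshikov (see \cite{FMM95}) and the average Lyapunov functions of persistence theory \cite{SBA11, Ben18}. Occupation measures with infinite coordinates were used for loss networks by Hunt and Kurtz \cite{HK94}. What we add is the application of this principle to the gaps under LQF, where it replaces both the fluid analysis and the queue separation lemmas.

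Section \ref{sec:preliminaries} fixes the model. Section \ref{sec:criterion} proves the stability criterion, and Section \ref{sec:regions} derives the three regions from it. Section \ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:preliminaries}

We follow the notation of \cite{LBX11}. The wireless links are the nodes of a finite interference graph $G=(V,E)$. For a non-empty $S \subseteq V$, let $M_S$ be the set of 0-1 vectors of the maximal independent sets of the subgraph induced by $S$. We also view $M_S$ as a matrix with these columns, and we write $Co(M_S)$ for their convex hull. The restriction of a vector $x$ to $S$ is $[x]_S$, its transpose is $x'$, and $\|x\| = \max_l |x_l|$. The all-ones vector of any dimension is $e$. Inequalities between vectors hold in every component. Interiors, closures and complements of rate regions are taken in $\Rp$. We let
\begin{align*}
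W_S = \text{the linear span of $e$ and the columns of $M_S$}.
\end{align*}

The queue vector $Q(t) \in \Rp$ evolves in slots $t = 0,1,\ldots$ according to
\begin{align}
Q(t+1) = Q(t) - D(t) + A(t). \label{eq:queue}
\end{align}
The arrival vectors $A(t)$ are i.i.d.\ copies of a non-negative random vector $A$ with a finite mean $\lambda$. The components of $A$ may be dependent unless we say otherwise.

The departure vector $D(t)$ is determined by LQF. The links are examined from the longest queue to the shortest, and a link is activated if none of its neighbors is already active. An active link $l$ sends $\min(1, Q_l(t))$ units. Ties are broken by any fixed rule, deterministic or freshly randomized in each slot, so that $Q$ is a Markov process. We use only two properties of the policy.

\noindent {\bf P1:} $0 \leq D(t) \leq e$, and $A(t)$ is independent of $(Q(t), D(t))$.

\noindent {\bf P2:} If every queue in a non-empty set $S$ has size at least 1 and is strictly longer than every queue outside $S$, then $[D(t)]_S \in M_S$.

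\noindent Property P2 holds because the greedy procedure finishes with $S$ before it examines any other link.

We call the network \emph{stable} if there is a bounded set $B$ whose return time $\tau_B = \min\{t \geq 1 \mid Q(t) \in B\}$ satisfies $\Ex_x \tau_B \leq c(1+\|x\|)$ for some constant $c$ and every initial state $x$. This definition makes sense for real-valued queues. When the queues count packets and the chain is irreducible, as is assumed in \cite{LBX11}, it implies positive recurrence. Indeed, $B$ is then finite, and an irreducible chain is positive recurrent if the mean return time to some non-empty finite set is finite from each state of that set \cite[Ch.~I]{Asm03}.

The first lemma is Foster's criterion, in the form we need.

\begin{lemma} \label{lem:foster}
The network is stable if there is an integer $n \geq 1$ such that
\begin{align}
\Ex_x \|Q(n)\| \leq \|x\| - 1 \quad \text{whenever } \|x\| \geq 2n. \label{eq:drift}
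\end{align}
\end{lemma}
\begin{IEEEproof}
Let $B = \{x \mid \|x\| < 2n\}$ and $\kappa = \min\{k \geq 0 \mid Q(kn) \in B\}$. By (\ref{eq:drift}), the sequence $\|Q(kn)\| + k$, stopped at $k=\kappa$, is a supermartingale. Hence, $\Ex_x \kappa \leq \|x\|$. Applying this bound from time 1 gives $\Ex_x \tau_B \leq 1 + n \Ex_x\|Q(1)\| \leq 1 + n(\|x\| + e'\lambda)$.
\end{IEEEproof}

The second lemma is an elementary fact about stationary increments.

\begin{lemma} \label{lem:increment}
Let $U$ and $\xi$ be real random variables such that $\Ex|\xi| < \infty$ and $U + \xi$ has the same distribution as $U$. Then,

(a) $\Ex \xi = 0$;

(b) if $\xi$ is independent of $U$, then $\xi = 0$ almost surely.
\end{lemma}
\begin{IEEEproof}
Comparing characteristic functions, we have
\begin{align*}
\Ex\bigl[\exp(\mathrm{i}sU)\,(\exp(\mathrm{i}s\xi) - 1)\bigr] = 0 \quad \text{for all real } s.
\end{align*}
For (a), divide by $s$ and let $s \to 0$; the integrand is dominated by $|\xi|$ and tends to $\mathrm{i}\xi$. For (b), the expectation factors, and $\Ex \exp(\mathrm{i}sU) \neq 0$ for small $s$. Thus, $\Ex \cos(\xi/k) = 1$ for all large integers $k$. So, almost surely, $\xi$ is an integer multiple of $2\pi k$ for all large $k$, which forces $\xi = 0$.
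\end{IEEEproof}

Finally, we use two standard facts about probability measures on a compact metric space \cite{Bil99}. Every sequence of them has a weakly convergent subsequence. If $\mu_n \to \mu$ weakly and $O$ is open, then $\mu(O) \leq \liminf_n \mu_n(O)$.

\section{Stability Criterion under LQF}
\label{sec:criterion}

In this section, we show that an unstable network has a stationary gap vector. We then deduce a stability criterion, from which all the later guarantees follow.

\subsection{Motivating Example}

Take two links that do not interfere, with independent Bernoulli arrivals of rate $p \in (0,1)$ and equal, large initial queues. Here $M_V = \{e\}$, so $W_V$ is only a line. Until a queue empties, the difference $Q_1 - Q_2$ is a centered random walk. The two fluid paths therefore coincide, and the fluid limit shows no separation at all. However, the fraction of time the walk spends in any fixed bounded interval tends to zero. Seen from the longer queue at a typical time, the other queue is infinitely far behind. This suggests that we keep the gaps unscaled and admit the value $\infty$.

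\subsection{Gap Vector and Its Stationary Limit}

\begin{definition}
The \emph{gap vector} at time $t$ is $Y(t) = \|Q(t)\|\, e - Q(t)$.
\end{definition}

The pair $(Y(t), D(t))$ lies in the compact metrizable space
\begin{align*}
K = \{ y \in [0,\infty]^{|V|} \mid \min_l y_l = 0 \} \times [0,1]^{|V|}.
\end{align*}
For $(y,z) \in K$ and $a \in \Rp$, define
\begin{align*}
h(y,z,a) = \max_{l \in V}\, (a_l - z_l - y_l), \qquad F(y,z,a) = y + z - a + h(y,z,a)\, e.
\end{align*}
Since some $y_l$ is zero, $-1 \leq h \leq \|a\|$. Both $h$ and $F$ are continuous in $(y,z)$, where $F$ takes values in $[0,\infty]^{|V|}$. The vectors $y$ and $F(y,z,a)$ have the same set of finite coordinates,
\begin{align*}
T(y) = \{ l \in V \mid y_l < \infty\} \neq \emptyset.
\end{align*}
By (\ref{eq:queue}),
\begin{align}
\|Q(t+1)\| - \|Q(t)\| = h(Y(t),D(t),A(t)), \qquad Y(t+1) = F(Y(t),D(t),A(t)). \label{eq:step}
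\end{align}

\begin{lemma} \label{lem:limit}
Suppose the network is not stable. Then, there is a random element $(Y,D)$ of $K$, independent of $A$, such that $H = h(Y,D,A)$ and $Y^+ = F(Y,D,A)$ satisfy the following.

(i) $\Ex H \geq 0$.

(ii) $Y^+$ has the same distribution as $Y$.

(iii) $[D]_{T(Y)} \in M_{T(Y)}$ almost surely.
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:foster}, for each $n \geq 1$ there is a state $x^n$ with $\|x^n\| \geq 2n$ and $\Ex_{x^n} \|Q(n)\| > \|x^n\| - 1$. Start the network at $x^n$, and let $\mu_n$ be the average of the distributions of $(Y(t), D(t))$ over $t = 0, \ldots, n-1$. Along a subsequence, $\mu_n$ converges weakly to some $\mu$. Let $(Y,D)$ have distribution $\mu$ and be independent of $A$.

Let $f$ be a continuous real function on $[0,\infty]^{|V|}$. By P1 and (\ref{eq:step}), the following time averages telescope:
\begin{align*}
\int \Ex\, h(y,z,A) \, d\mu_n(y,z) &= \frac{\Ex_{x^n} \|Q(n)\| - \|x^n\|}{n} > -\frac{1}{n}, \\
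\int \bigl( \Ex f(F(y,z,A)) - f(y) \bigr) \, d\mu_n(y,z) &= \frac{\Ex_{x^n} [f(Y(n)) - f(Y(0))]}{n} \to 0.
\end{align*}
Both integrands are continuous on $K$ by dominated convergence. In the limit, we get $\Ex H \geq 0$ and $\Ex f(Y^+) = \Ex f(Y)$. This proves (i) and (ii).

For (iii), fix a non-empty $S \subseteq V$ and an integer $k \geq 1$. Let $O_{S,k}$ be the open set of all $(y,z) \in K$ such that
\begin{align*}
y_i < k \ \text{ for } i \in S, \qquad y_i < y_j \ \text{ for } i \in S,\ j \notin S, \qquad [z]_S \notin M_S.
\end{align*}
A queue loses at most one unit per slot, so $\|Q(t)\| \geq n+1$ for $t < n$. If $n \geq k$, a queue with a gap below $k$ therefore has size at least 1, and P2 gives $\mu_n(O_{S,k}) = 0$. Hence, $\mu(O_{S,k}) = 0$. Any $(y,z)$ with $[z]_{T(y)} \notin M_{T(y)}$ lies in one of these countably many null sets: take $S = T(y)$ and $k$ large.
\end{IEEEproof}

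\subsection{Performance Guarantee of LQF for General Arrivals}

\begin{theorem} \label{thm:main}
If the network is not stable under LQF, then some non-empty $S \subseteq V$ satisfies both of the following conditions.

\noindent {\bf C1:} $[\lambda]_S = \nu + d e$ for some $\nu \in Co(M_S)$ and some scalar $d \geq 0$.

\noindent {\bf C2:} $[A]_S \in W_S$ almost surely.
\end{theorem}
\begin{IEEEproof}
Take $Y$, $D$, $H$ and $Y^+$ from Lemma \ref{lem:limit}. By (i), there is a non-empty $S$ such that the event $\{T(Y) = S\}$ has a positive probability and
\begin{align*}
d = \Ex[H \mid T(Y) = S] \geq 0.
\end{align*}
Condition on this event for the rest of the proof. The event is determined by $Y$, so $A$ keeps its distribution and remains independent of $Y$. The event also equals $\{T(Y^+) = S\}$, so by (ii) the finite vectors $[Y]_S$ and $[Y^+]_S$ still have the same distribution. By (iii), $[D]_S \in M_S$. By the definition of $F$,
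\begin{align}
[Y^+]_S = [Y]_S + [D]_S - [A]_S + H e. \label{eq:key}
\end{align}

Apply Lemma \ref{lem:increment}(a) to each component of (\ref{eq:key}). We obtain $[\lambda]_S = \nu + de$, where $\nu$ is the conditional mean of $[D]_S$ and hence lies in $Co(M_S)$. This is C1.

Next, let $g$ be orthogonal to $W_S$. Then $g'[D]_S = g'e = 0$, and (\ref{eq:key}) gives
\begin{align*}
g'[Y^+]_S = g'[Y]_S - g'[A]_S.
\end{align*}
By Lemma \ref{lem:increment}(b), $g'[A]_S = 0$ almost surely. Letting $g$ run through a basis of the orthogonal complement of $W_S$, we get C2.
\end{IEEEproof}

\section{Stability Regions $\Omega$ and $\Delta$ under LQF}
\label{sec:regions}

We now recall the regions of \cite{LBX11} and check that each one excludes the sets $S$ of Theorem \ref{thm:main}. All intersections below are over non-empty sets $S \subseteq V$.

\subsection{Performance Guarantee in $\Omega$ Region}

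\begin{definition}
Let $\Pi_S$ be the set of $\lambda \in \Rp$ such that $[\lambda]_S > \nu$ for some $\nu \in Co(M_S)$. Define $\Omega = \bigcap_S \Pi_S^c$, and let $\Omega^o$ be its interior.
\end{definition}

\begin{theorem} \label{thm:omega}
LQF stabilizes the network whenever $\lambda \in \Omega^o$.
\end{theorem}
\begin{IEEEproof}
If some $S$ satisfies C1, then $\lambda + \epsilon e \in \Pi_S$ for every $\epsilon > 0$, so $\lambda \notin \Omega^o$. Now apply Theorem \ref{thm:main}.
\end{IEEEproof}

\subsection{Performance Guarantee in $\Delta_C$ Region}

\begin{definition}
Let $\Gamma_S$ be the set of $\lambda \in \Rp$ that satisfy C1 for $S$; these are the \emph{uniformly dominating vectors} of $S$. Define $\Delta_C = \bigcap_S \Gamma_S^c$.
\end{definition}

\begin{theorem} \label{thm:deltac}
LQF stabilizes the network whenever $\lambda \in \Delta_C$.
\end{theorem}
\begin{IEEEproof}
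No set $S$ satisfies C1, so Theorem \ref{thm:main} applies.
\end{IEEEproof}

\subsection{Rank Condition and Performance Guarantee in $\Delta_R$ Region}

\begin{definition}
A set $S$ has a \emph{high rank} if the matrix $(M_S, e)$ has rank $|S|$, i.e., if $W_S = \mathbb{R}^{|S|}$. It has a \emph{low rank} otherwise. Define $\Delta_R = \bigcap_{S \text{ of high rank}} \Gamma_S^c$.
\end{definition}

\begin{theorem} \label{thm:deltar}
Suppose the components of $A$ are mutually independent and none of them is almost surely constant. Then, LQF stabilizes the network whenever $\lambda \in \Delta_R$.
\end{theorem}
\begin{IEEEproof}
Otherwise, Theorem \ref{thm:main} gives a set $S$ that satisfies C1 and C2. Since $\lambda \in \Delta_R \cap \Gamma_S$, the rank of $S$ is low. By C2, there is a vector $g \neq 0$ with $g'[A]_S = 0$ almost surely. If $g_l \neq 0$, then $A_l$ is almost surely a function of the other components of $A$. As it is also independent of them, it is constant, which is a contradiction.
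\end{IEEEproof}

\noindent {\bf Remark.} Theorem \ref{thm:deltar} contains the guarantee of \cite{LBX11} for $\Delta_R$, without its assumptions of finite variances and a large deviation bound. Independence serves only to rule out a linear relation among the arrivals. For example, the conclusion also holds for correlated arrivals with a non-singular covariance matrix.

\subsection{Further Properties of the Regions}

The proof of Theorem \ref{thm:omega} shows that $\Omega^o \subseteq \Delta_C$, and $\Delta_C \subseteq \Delta_R$ by definition. The next result is also from \cite{LBX11}, where it is proved by an iterated perturbation of the rate vector.

\begin{theorem}
$\overline{\Delta_C} = \overline{\Delta_R}$.
\end{theorem}
\begin{IEEEproof}
The sum of the compact set $Co(M_S)$ and the closed ray $\{de \mid d \geq 0\}$ is closed. Hence, each $\Gamma_S$ is closed and $\Delta_R$ is open in $\Rp$. If $S$ has a low rank, then $\Gamma_S$ lies in the proper subspace $\{\lambda \mid [\lambda]_S \in W_S\}$. Therefore, $\Delta_R \setminus \Delta_C$ has Lebesgue measure zero. Every non-empty open subset of $\Rp$ has a positive measure, so $\Delta_C$ is dense in $\Delta_R$.
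\end{IEEEproof}

As observed in \cite{LBX11}, the guarantee for $\Delta_R$ implies the throughput optimality theorem of \cite{DW06} for this model. We include the deduction, which now holds under finite means. Let $\Lambda^o$ be the set of $\lambda \in \Rp$ with $\lambda < \gamma$ for some $\gamma \in Co(M_V)$. A set $S$ satisfies \emph{local pooling} if there are no $\gamma, \nu \in Co(M_S)$ with $\gamma > \nu$.

\begin{corollary}
Suppose the arrivals are as in Theorem \ref{thm:deltar} and every high-rank set satisfies local pooling. Then, LQF stabilizes the network whenever $\lambda \in \Lambda^o$.
\end{corollary}
\begin{IEEEproof}
The restriction of an independent set to $S$ is contained in a maximal independent set of the subgraph induced by $S$. Hence, $\lambda \in \Lambda^o$ implies $[\lambda]_S < \gamma$ for some $\gamma \in Co(M_S)$. If also $\lambda \in \Gamma_S$, then $\nu \leq [\lambda]_S < \gamma$ for some $\nu \in Co(M_S)$, so $S$ violates local pooling and has a low rank. Thus, $\Lambda^o \subseteq \Delta_R$, and Theorem \ref{thm:deltar} applies.
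\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the guarantees for $\Omega^o$, $\Delta_C$ and $\Delta_R$ from one equation, (\ref{eq:key}), for a stationary limit of the queue gaps. Its mean gives the uniformly dominating vectors, and its projection orthogonal to $e$ and the schedules gives the rank condition. The argument needs only finite means, and it applies to any Markov scheduling rule with properties P1 and P2. Because it relies on compactness, it gives no explicit value for the horizon $n$ in (\ref{eq:drift}), and hence no numerical bound on the delay. The criterion is a sufficient one, and it does not determine the exact stability region of LQF.

\begin{thebibliography}{99}

\bibitem{TE92}
L.~Tassiulas and A.~Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Automatic Control}, vol.~37, no.~12, pp.~1936--1948, 1992.

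\bibitem{DW06}
A.~Dimakis and J.~Walrand, ``Sufficient conditions for stability of longest-queue-first scheduling: second-order properties using fluid limits,'' \emph{Advances in Applied Probability}, vol.~38, no.~2, pp.~505--521, 2006.

\bibitem{JLS09}
C.~Joo, X.~Lin, and N.~B. Shroff, ``Understanding the capacity region of the greedy maximal scheduling algorithm in multihop wireless networks,'' \emph{IEEE/ACM Trans. Networking}, vol.~17, no.~4, 2009.

\bibitem{LBC11}
B.~Li, C.~Boyaci, and Y.~Xia, ``A refined performance characterization of longest-queue-first policy in wireless networks,'' \emph{IEEE/ACM Trans. Networking}, vol.~19, 2011.

\bibitem{LN10}
Q.~Li and R.~Negi, ``Greedy maximal scheduling in wireless networks,'' arXiv:1007.4840, 2010.

\bibitem{MHS14}
S.~T. Maguluri, B.~Hajek, and R.~Srikant, ``The stability of longest-queue-first scheduling with variable packet sizes,'' \emph{IEEE Trans. Automatic Control}, vol.~59, no.~8, pp.~2295--2300, 2014.

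\bibitem{PW12}
R.~Pedarsani and J.~Walrand, ``Stability of multiclass queueing networks under longest-queue and longest-dominating-queue scheduling,'' arXiv:1212.6582.

\bibitem{LBX11}
B.~Li, C.~Boyaci, and Y.~Xia, ``Performance guarantee under longest-queue-first schedule in wireless networks,'' arXiv:1107.3199, 2011.

\bibitem{Dai95}
J.~G. Dai, ``On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models,'' \emph{Annals of Applied Probability}, vol.~5, no.~1, pp.~49--77, 1995.

\bibitem{FMM95}
G.~Fayolle, V.~A. Malyshev, and M.~V. Menshikov, \emph{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press, 1995.

\bibitem{SBA11}
S.~J. Schreiber, M.~Bena\"{\i}m, and K.~A.~S. Atchad\'e, ``Persistence in fluctuating environments,'' \emph{Journal of Mathematical Biology}, vol.~62, 2011; arXiv:1005.2580.

\bibitem{Ben18}
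M.~Bena\"{\i}m, ``Stochastic persistence,'' arXiv:1806.08450, 2018.

\bibitem{HK94}
P.~J. Hunt and T.~G. Kurtz, ``Large loss networks,'' \emph{Stochastic Processes and their Applications}, vol.~53, pp.~363--378, 1994.

\bibitem{Asm03}
S.~Asmussen, \emph{Applied Probability and Queues}, 2nd~ed. Springer, 2003.

\bibitem{Bil99}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd~ed. Wiley, 1999.

\end{thebibliography}

\end{document}
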